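\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Np}[1]{(\mathbf N_{#1})}
\newcommand{\st}[2]{\par\medskip\noindent{\bf (#1) #2.} }
\newcommand{\pf}{\par\medskip\noindent{\it Proof}. }
\newcommand{\fp}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Degree bounds for the syzygies\\[3pt] of symmetric products of a curve}
\bigskip

A line bundle $L$ of large degree on a smooth projective curve $C$ of genus $g$ has a very simple section ring. It is generated in degree one when $\deg L\ge 2g+1$, by Castelnuovo's theorem, and its relations are quadratic when $\deg L\ge 2g+2$, by work of Fujita and Saint-Donat. Green \cite{G1} showed that for $\deg L\ge 2g+1+p$ the first $p$ steps of the resolution are linear, a condition known as property $\Np p$. On the symmetric product $C_n$, the bundle $L$ gives rise to two line bundles. One is the descent $T_L$ of $L^{\boxtimes n}$, whose sections are the symmetric tensors in $H^0(L)^{\otimes n}$. The other is the determinant $N_L$ of the tautological bundle, whose sections are the alternating tensors. What becomes of the classical bounds as $n$ grows?

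For $T_L$, the best result so far is due to Niu and Wei \cite{NW}: if $g\ge1$ and $n\ge2$, then $\Np p$ holds for $\deg L\ge (n+1)g+p$. This is sharp for the symmetric square of an elliptic curve. But it leaves the true dependence on $n$ open, since $T_L$ is very ample for every $n$ as soon as $L$ is.

For $N_L$, the question is an extremal case of a well-known conjecture going back to Mukai \cite{EL,NW}. It predicts that on a smooth projective $n$-fold, $K+mA+B$ satisfies $\Np p$ whenever $A$ is ample, $B$ is nef and $m\ge n+2+p$. Such bounds are known when $A$ is very ample \cite{EL}, or free and $B=0$ \cite{BL}. The ample divisor $A=C_{n-1}\subset C_n$ does not move in a linear system at all when $g\geq 1$. For this $A$, the conjecture asserts that $N_L$ satisfies $\Np p$ when $\deg L\ge 2g+n+p$. These bundles are the subject of Sheridan's shifting conjecture \cite[Ch.~9]{S}, and he obtained normal generation results for $n=2$; see the account in \cite[\S1]{NW}.

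We prove the following, for every curve of genus $g\ge1$.

\begin{itemize}
\item For fixed $p$, the degree beyond which $T_L$ satisfies $\Np p$ has exact order $\log n$ (Corollary 5.2). In particular, no bound independent of $n$ exists.

\item For normal generation this degree is $\frac g2\log_2 n+O(\log\log n)$ (Corollary 3.5). On an elliptic curve with $\deg L=d\geq 2$, the bundle $T_L$ is normally generated if and only if $n<\binom{2d-3}{d-1}$ (Theorem 3.6).

\item The bundle $N_L$ is normally generated if $\deg L\ge 2g+n$, and the ideal of $C_n$ is generated by quadrics if $\deg L\ge 2g+n+1$ (Theorems 6.3 and 6.4). These are the conjectured bounds, and both are sharp (Proposition 7.2).

\item The bundle $N_L$ satisfies $\Np p$ if $\deg L\ge n+(p+3)g-1$ (Theorem 7.1). For $g=1$ this is the conjectured sharp bound for all $n$ and $p$.
\end{itemize}

Two things are not settled here: the conjectured bound for $N_L$ when $g\ge2$ and $p\ge2$, and the coefficient of $\log n$ for $T_L$ when $p\ge1$.

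Sections 1 and 2 collect what is needed about syzygies and symmetric products. Section 3 converts the normal generation of $T_L$ into a question about hypersurfaces containing $|L|+|B|$, and answers it. The logarithm arises because a divisor can be split in two in exponentially many ways. Section 4 uses the Abel--Jacobi map to move vanishing statements to the Jacobian. This is applied to the higher syzygies of $T_L$ in section 5, to the equations given by $N_L$ in section 6, and to their syzygies in section 7.

We work over $\mathbb C$, and $g\ge1$ throughout. Line bundles on $C$ are written additively, and $K$ is the canonical bundle of $C$. Implied constants depend only on $g$ and $p$.

\section{Preliminaries on syzygies}

\st{1.1}{Definition} Let $\cL$ be an ample, globally generated line bundle on a smooth projective variety $X$, and put $W=H^0(\cL)$. Say that $\cL$ satisfies $\Np p$ if
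$$\operatorname{Tor}_i^{\operatorname{Sym}W}\Big(\bigoplus_k H^0(\cL^k),\,\mathbb C\Big)_{i+q}=0\qquad\text{for } i\le p,\ q\ge2 .$$
Thus $\Np0$, or {\em normal generation}, means that $W\otimes H^0(\cL^q)\to H^0(\cL^{q+1})$ is onto for all $q\ge1$. It implies that $\cL$ is very ample. Property $\Np1$ means that, in addition, the homogeneous ideal of $X$ is generated by quadrics. The kernel of $W\otimes\cO\to\cL$ is denoted $M_\cL$.

\st{1.2}{Proposition} {\it
\begin{itemize}
\item[\rm(i)] If $H^1(M_\cL^{\otimes t}\otimes\cL^q)=0$ for $1\le t\le p+1$ and $q\ge1$, then $\cL$ satisfies $\Np p$.
\item[\rm(ii)] For a line bundle $B$ on $X$ and $u\ge h^0(B)$, we have $H^0(\Lambda^uM_\cL\otimes B)=0$.
\item[\rm(iii)] If $\cL$ satisfies $\Np p$ with $p\ge1$, then a $p$-plane meeting $X$ in a finite set meets it in at most $p+1$ points.
\end{itemize}}

\pf See \cite[\S1]{EL} for (i), \cite[3.a.1]{G1} for (ii), and \cite[Theorem 1.1]{EGHP} for (iii). \fp

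We will often use the following remark. If $\cdots\to\cG_1\to\cG_0\to\cG\to0$ is a finite resolution and $H^{i+l}(\cG_l)=0$ for all $l$, then $H^i(\cG)=0$. For example, an exact sequence of vector bundles $0\to F\to V\otimes\cO\to E\to0$ gives an exact Koszul complex
$$0\to S^kF\to\cdots\to\Lambda^{k-j}V\otimes S^jF\to\cdots\to\Lambda^kV\otimes\cO\to\Lambda^kE\to0. \leqno{\bf(1.3)}$$
It stays exact on tensoring with any coherent sheaf, so we obtain:

\st{1.4}{Lemma} {\it If $\cG$ is coherent and $H^j(S^jF\otimes\cG)=0$ for $1\le j\le k$, then $\Lambda^kV\otimes H^0(\cG)\to H^0(\Lambda^kE\otimes\cG)$ is onto.} \fp

\section{Line bundles on symmetric products}

Let $\cD\subset C_n\times C$ be the universal divisor. The tautological bundle $E=\pr_*(L|_\cD)$ has rank $n$, and $N_L=\det E$. For $z\in C$, let $X_z\subset C_n$ consist of the divisors containing $z$. Then $\cO(X_z)=T_{\cO(z)}$, and this bundle is ample.

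\st{2.1}{Proposition} {\it
\begin{itemize}
\item[\rm(i)] $T_L\otimes T_B=T_{L+B}$ and $N_L\otimes T_B=N_{L+B}$. The canonical bundle of $C_n$ is $N_K$.
\item[\rm(ii)] If $H^1(L)=0$, then $T_L$ and $N_L$ have no higher cohomology, and their spaces of sections are $S^nH^0(L)$ and $\Lambda^nH^0(L)$.
\item[\rm(iii)] The addition map $\sigma:C_n\times C\to C_{n+1}$ has relative dualizing sheaf $\cO(\cD)$, and $\sigma^*N_L=(N_L\boxtimes L)(-\cD)$. In particular, $N_L$ restricts to $L-Z$ on a curve $Z+C$.
\end{itemize}}

\pf These are standard; see \cite[\S3]{ENP} and \cite{CKP}. \fp

Fix $z_0\in C$ and use it to identify $\Pic^n(C)$ with the Jacobian $J$. Let $\pi:C_n\to J$ be the Abel--Jacobi map, let $\cP$ be the Poincar\'e bundle of degree $n$ on $J\times C$ which is trivial on $J\times z_0$, and put $\cO(1)=\cO(X_{z_0})$.

\st{2.2}{Proposition} {\it
\begin{itemize}
\item[\rm(i)] $\cO(\cD)=\pi^*\cP\otimes\cO(1)$.
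\item[\rm(ii)] The bundles $T_B$ with $\deg B=b$ are exactly the bundles $\pi^*P(b)$ with $P\in\Pic^0(J)$.
\item[\rm(iii)] For $n\ge2g$, the map $\pi$ is a $\Pj^{n-g}$-bundle with twisting sheaf $\cO(1)$, and $U=\pi_*\cO(1)$ is dual to $\pr_*\cP$.
\item[\rm(iv)] If $Z$ is a reduced divisor of degree $m-n$, then adding $Z$ embeds $C_n$ in $C_m$ as the complete intersection of the $X_z$ with $z\in Z$.
\end{itemize}}

\pf For (i), (iii) and (iv), see \cite[VII \S2]{ACGH} or \cite[\S\S2, 8]{BT}. Part (ii) follows by restricting (i) to $C_n\times z$, since the bundles $\cP|_{J\times z}$ generate $\Pic^0(J)$. \fp

\st{2.3}{Notation} In discussing $N_L$ we put $V=H^0(L)$ and
$$a=\deg L-n-g+1,$$
and assume $a\ge g$. Then $H^1(L-D)=0$ for all $D\in C_n$, so $V\otimes\cO\to E$ is onto. Its kernel $F$ has rank $a$ and fiber $H^0(L-D)$. By (2.2)(i),
$$F=\pi^*Q(-1),\qquad N_L=\pi^*\Theta(a),$$
where $Q=\pr_*(L\otimes\cP^{-1})$ and $\Theta=\det Q^*$. The class $\theta$ of $\Theta$ is the principal polarization \cite[VII \S4]{ACGH}. In particular $N_L$ is ample and globally generated.

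If $C_n$ is embedded in $C_m$ as in (2.2)(iv), we replace $L$ by $L+Z$ on $C_m$ and identify the two Picard varieties by adding $Z$. This leaves $a$, $Q$ and $\Theta$ unchanged.

\section{Normal generation of $T_L$}

In this section $L$ and $B$ have degrees $d,b\ge2g$.

\st{3.1}{Definition} Let $\Pi\subset|L+B|$ be the image of the addition map $|L|\times|B|\to|L+B|$. It has codimension $g$. Let $\nu(L,B)$ be the least degree of a hypersurface containing it.

\st{3.2}{Lemma} {\it On $C_n$, the map $H^0(T_L)\otimes H^0(T_B)\to H^0(T_{L+B})$ is onto if and only if $n<\nu(L,B)$.}

\pf The space $H^0(T_L)$ is spanned by the tensors $s^{\otimes n}$, and the product of $s^{\otimes n}$ and $t^{\otimes n}$ is $(st)^{\otimes n}$. A linear functional $\phi$ on $H^0(T_{L+B})$ is the same as a form $u\mapsto\phi(u^{\otimes n})$ of degree $n$ on $H^0(L+B)$. It kills the image exactly when this form vanishes on $\Pi$. \fp

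\st{3.3}{Proposition} {\it If $n\ge(d+b-g)\binom{d+b-2g}{d-g}^{1/g}$, then $n\ge\nu(L,B)$.}

\pf Put $r=d-g$, $r'=b-g$ and $R=r+r'$. The source of the map in (3.2) has dimension
$$\binom{n+r}r\binom{n+r'}{r'}\le\frac{(n+1)\cdots(n+R)}{r!\,r'!}=\binom Rr\binom{n+R}R .$$
The target has dimension
$$\binom{n+R+g}{R+g}=\binom{n+R}R\prod_{i=1}^g\frac{n+R+i}{R+i}>\binom{n+R}R\Big(\frac n{R+g}\Big)^g ,$$
which is larger under the hypothesis. \fp

This count turns out to be nearly the whole story.

\st{3.4}{Theorem} {\it Let $\alpha=\lfloor d/g\rfloor-2$ and $\beta=\lfloor b/g\rfloor-2$. Then
$$\nu(L,B)\ge\binom{\alpha+\beta}\alpha .$$}

\pf Write $s=\binom{\alpha+\beta}\alpha$. Each effective divisor $Z$ of degree $d+b-2g$ determines a $g$-plane $Z+|L+B-Z|$ in $|L+B|$. We will find such planes in which $\Pi$ contains a slightly distorted grid of side $s$.

Choose nonspecial effective divisors $D_1,D_2$ of degree $g$ with disjoint supports, and a nonspecial reduced divisor $c=c_1+\cdots+c_g$. The bundles $L-D_1-\alpha c$ and $B-D_2-\beta c$ have degree at least $g$, so they are represented by effective divisors $G_1$ and $G_2$. Choose a local coordinate centered at each $c_i$. For $1\le j\le\alpha+\beta$ and small $\epsilon$, let $z_{ij}$ be the point near $c_i$ with coordinate $2^j\epsilon$. Put
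$$Z=G_1+G_2+\sum_{i,j}z_{ij},\qquad A=L+B-Z .$$

Let $I=(I_1,\dots,I_g)$ be a sequence of $\alpha$-element subsets of $\{1,\dots,\alpha+\beta\}$, and consider the degree $g$ line bundles
$$\xi_I=L-G_1-\sum_i\sum_{j\in I_i}z_{ij},\qquad A-\xi_I=B-G_2-\sum_i\sum_{j\notin I_i}z_{ij}.$$
At $\epsilon=0$ they are $\cO(D_1)$ and $\cO(D_2)$. For small $\epsilon$, each is therefore represented by a unique effective divisor. Let $D_I\in|A|$ be the sum of these two divisors. By construction $Z+D_I\in\Pi$.

To locate the $D_I$, note that $C_g\to\Pic^g(C)$ is a local isomorphism at $D_1$ and $D_2$, and that $C_g\times C_g\to C_{2g}$ is one at $(D_1,D_2)$. So the rule sending $(\xi,A)$ to the sum of the divisors of $\xi$ and $A-\xi$ is a local isomorphism
$$\Pic^g(C)\times\Pic^{2g}(C)\to C_{2g}$$
over $\Pic^{2g}(C)$. Trivialize the $\Pj^g$-bundle $C_{2g}\to\Pic^{2g}(C)$ locally, and take affine coordinates on the fiber centered at $D_1+D_2$. Since $c$ is nonspecial, the tangent vectors to the Abel--Jacobi curve at $c_1,\dots,c_g$ are independent. Hence there are a vector $w$ and a basis $w_1,\dots,w_g$, none depending on $I$, such that
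$$D_I=\epsilon\Big(w+\sum_{i=1}^g\Big(\sum_{j\in I_i}2^j\Big)w_i\Big)+O(\epsilon^2).$$
The inner sum takes $s$ distinct values. So after dilation by $1/\epsilon$, the points $D_I$ converge to a grid with $s$ points on each side. No nonzero polynomial of degree less than $s$ vanishes on such a grid. This is an open condition on the points, so for a suitable $\epsilon\ne0$ the $D_I$ lie on no hypersurface of degree less than $s$ in $|A|$.

Fix this $\epsilon$, and now move all the points of $Z$ independently, including those of $G_1$ and $G_2$. The $D_I$ move continuously, and the same conclusion persists. Thus a form $\phi$ of degree less than $s$ which vanishes on $\Pi$ vanishes on $Z+|L+B-Z|$ for all $Z$ in a nonempty analytic open set. The pairs $(Z,D)$ with $D\in|L+B-Z|$ form a $\Pj^g$-bundle over $C_{d+b-2g}$, which is irreducible and maps onto $|L+B|$. Therefore $\phi=0$. \fp

Let $d_p(n)$ be the least integer such that $T_L$ satisfies $\Np p$ on $C_n$ whenever $\deg L\ge d_p(n)$.

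\st{3.5}{Corollary} {\it Let $d=\deg L\ge2g$. Then $T_L$ is normally generated if $n\le4^{d/g}/(128d)$, and is not if $n\ge\frac d2\,4^{d/g}$. Consequently
$$d_0(n)=\tfrac g2\log_2n+O(\log\log n).$$}

\pf By (3.4), for every $q\ge1$,
$$\nu(L,qL)\ge\binom{2\alpha}\alpha\ge\frac{4^\alpha}{2\alpha+1}>\frac{4^{d/g}}{128d}.$$
For $B=L$, the quantity in (3.3) is at most $2d\cdot4^{d/g-1}$. Now apply (3.2). \fp

In genus one $\Pi$ is itself a hypersurface, and the answer is exact.

\st{3.6}{Theorem} {\it If $g=1$ and $d\ge2$, then $T_L$ is normally generated on $C_n$ if and only if $n<\binom{2d-3}{d-1}$.}

\pf The map $|L|\times|B|\to\Pi$ is finite and is given by bilinear forms. So its degree times $\deg\Pi=\nu(L,B)$ equals $\binom{d+b-2}{d-1}$.

Let $(D,D')$ be a general point of the source. Any other point in its fiber is obtained by exchanging nonzero, linearly equivalent subdivisors $Y\le D$ and $Y'\le D'$. The members of $|L|$ with a proper subdivisor in a given class form a set of dimension at most $d-2$, and a fixed $D'$ offers only finitely many classes. Hence $Y=D$, and likewise $Y'=D'$. The map therefore has degree 2 if $B\cong L$, and degree 1 otherwise. It follows that $\nu(L,qL)$ is least for $q=1$, where it equals $\frac12\binom{2d-2}{d-1}=\binom{2d-3}{d-1}$. \fp

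\st{3.7}{Example} For an elliptic curve and $d=3,4,5,6$, normal generation holds exactly for $n\le2,9,34,125$. The bound of \cite{NW} gives $n\le2,3,4,5$. The first failure is easy to see directly: for $d=n=3$, we have $\dim S^2H^0(T_L)=55$ and $h^0(T_{2L})=56$.

\section{Vanishing on the Jacobian}

\st{4.1}{Definitions} The {\em amplitude} $\amp G$ of a vector bundle $G$ on $J$ is the least $k\ge0$ such that $H^i(G\otimes P)=0$ for all $i>k$ and all $P\in\Pic^0(J)$. Let $\Phi$ be Mukai's equivalence \cite{M} between the derived categories of $J$ and $\hat J=\Pic^0(J)$. Call $G$ a {\em GV bundle} if $\Phi(G^*)$ is a sheaf placed in degree $g$.

\medskip
Suppose $\amp G\le k$. By base change and Serre duality, $\Phi(G)$ and $\Phi(G^*)$ are locally represented by complexes of vector bundles in degrees $[0,k]$ and $[g-k,g]$ respectively. The next lemma is a graded form of the preservation of vanishing of Pareschi and Popa \cite{PP}.

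\st{4.2}{Lemma} {\it
\begin{itemize}
\item[\rm(i)] $\amp(G\otimes G')\le\amp G+\amp G'$.
\item[\rm(ii)] If $G$ is GV, then $\amp(G\otimes G')\le\amp G'$.
\item[\rm(iii)] The bundle $U$ of {\rm(2.2)(iii)} is GV. Hence tensoring with $S^eU$ does not raise the amplitude.
\end{itemize}}

\pf Suppose that $\Phi(G^*)$ has no cohomology below degree $g-k$, and let $k'=\amp G'$. We have
$$H^i(G\otimes G'\otimes P)=\operatorname{Hom}\big(\Phi(G^*),\Phi(G'\otimes P)[i]\big).$$
The right side is built from groups $\operatorname{Ext}^{i+u-v}$ between coherent sheaves on $\hat J$, with $u\ge g-k$ and $v\le k'$. If $i>k+k'$, the exponent exceeds $g$ and these groups vanish. This proves (i) and (ii).

Let $\gamma:C\to\hat J$ be the Abel--Jacobi embedding $z\mapsto\cP|_{J\times z}$. Then $U^*=\pr_*\cP$ is the Fourier transform of the sheaf $\gamma_*\cO(nz_0)$, so $U$ is GV by Mukai's inversion theorem. Finally, $S^eU$ is a summand of $U^{\otimes e}$. \fp

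\st{4.3}{Lemma} {\it In the notation of {\rm(2.3)}:
\begin{itemize}
\item[\rm(i)] $\amp(G\otimes Q)\le\amp G+1$ for every $G$;
\item[\rm(ii)] $Q\otimes\Theta$ is GV;
\item[\rm(iii)] if $a\ge(t+1)g$, then $\amp(Q^{\otimes j}\otimes\Theta^q)\le j-t$ for $j\ge t\ge1$ and $q\ge1$.
\end{itemize}}

\pf Let $t^*$ denote pull-back by multiplication by $t$. Computing on $J\times C$ by the two projections gives
$$H^i(J,G\otimes t^*Q)=H^i\big(C,\ (-t\gamma)^*\Phi(G)\otimes L(-nz_0)\big), \leqno{\bf(4.4)}$$
where the pull-back is derived and $L(-nz_0)$ has degree $a+g-1$. Since $C$ is a curve, tensoring with $t^*Q$ raises the amplitude by at most 1. This includes (i).

Now let $G$ be a line bundle of class $t\theta$. Then $\Phi(G)$ is a vector bundle, and its pull-back under the isogeny $J\to\hat J$ defined by $G$ is a sum of copies of $G^{-1}$ \cite[3.11]{M}. So $(-t\gamma)^*\Phi(G)$ is semistable, of slope $-t^2g/t=-tg$.

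For $t=1$, the bundle on the right of (4.4) is a line bundle of degree $a-1\ge g-1$. It runs through all of $\Pic^{a-1}(C)$ as $G$ varies, so its $H^1$ vanishes for general $G$. Thus $\Phi((Q\otimes\Theta)^*)$ is locally a map of vector bundles, in degrees $g-1$ and $g$, which is generically injective and hence injective. This proves (ii).

If $a\ge(t+1)g$, the bundle on the right of (4.4) is semistable of slope $a+g-1-tg>2g-2$, so $\amp(G\otimes t^*Q)=0$. Write $t^*\Theta$, which has class $t^2\theta$, as a product of $t$ line bundles of class $t\theta$, and pair each with a factor $t^*Q$. Each of the remaining $j-t$ factors $t^*Q$ adds at most 1 to the amplitude, and the ample factors $t^*\Theta$ add nothing. So $t^*(Q^{\otimes j}\otimes\Theta^q)$ has amplitude at most $j-t$. This proves (iii), since the cohomology of a bundle is a summand of that of its pull-back. \fp

To return from $J$ to $C_n$ for arbitrary $n$, fix $m\ge\max(n,2g)$, and let $U$ be the bundle attached to $C_m$.

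\st{4.5}{Proposition} {\it Let $G$ be a vector bundle on $J$, and let $i\ge1$ and $e$ be integers with $i+e\ge g$. Suppose that $\amp(G\otimes S^{e-l}U)<i$ for $0\le l\le g-i$. Then
$$H^i(C_n,\pi^*G(e))=0 .$$
The condition on amplitudes holds in particular if $\amp G<i$.}

\pf By (2.2)(ii) and (iv), the Koszul resolution of $\cO_{C_n}$ on $C_m$ has as its $l$th term a sum of bundles $\pi^*P(-l)$. So it suffices to show that
$$H^{i+l}\big(C_m,\pi^*(G\otimes P)(e-l)\big)=0\qquad\text{for all } l\ge0 .$$
If $e-l\ge0$, this group is $H^{i+l}(J,G\otimes P\otimes S^{e-l}U)$. It vanishes by hypothesis when $i+l\le g$, and for dimension reasons otherwise. If $g-m\le e-l<0$, all direct images under $\pi$ vanish. If $e-l<g-m$, then $i+l>i+e+m-g\ge m$, so the group vanishes again. The last statement follows from (4.2)(iii). \fp

\section{The higher syzygies of $T_L$}

The argument below is modeled on the proof by regularity of Green's theorem for projective space \cite{G2}, carried out along the fibers of $\pi$.

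\st{5.1}{Theorem} {\it Let $n\ge2g$, and let $\beta$ be an integer with $(p+2)^\beta\ge n$. If
$$\deg L\ge(p+1)(\beta+2)g+g+p,$$
then $T_L$ satisfies $\Np p$ on $C_n$.}

\pf Put $d=\deg L$, $b=(\beta+2)g+1$, $W=H^0(T_L)$ and $M=M_{T_L}$. Note that $\beta\ge1$. The hypothesis says that $d\ge(p+1)b+g-1$, and it implies $\lfloor d/g\rfloor-2>(p+1)\beta$. So for every $B$ of degree at least $b-1$, (3.4) gives
$$\nu(L,B)>\binom{(p+2)\beta}\beta\ge(p+2)^\beta\ge n .$$
By (3.2), the map $W\otimes H^0(T_B)\to H^0(T_{L+B})$ is onto for all such $B$. By (2.1)(ii), $M\otimes T_B$ then has no higher cohomology.

We claim that $R^i\pi_*M(b-i)=0$ for all $i>0$. For $i\ge2$, this is immediate from the sequence defining $M$ and the cohomology of projective space. For $i=1$, we must show that on each fiber of $\pi$, the products of $W$ with forms of degree $b-1$ span the forms of degree $d+b-1$. The equations of the $X_z$ have no common zero, so they span the linear forms on the fiber. A product of $d+b-1$ of them is the restriction of a global section of $T_{L+B}$, for some $B$ of degree $b-1$. That section lies in the image of $W\otimes H^0(T_B)$, which proves the claim.

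Thus $M(b)$ is regular relative to $\pi$. By Quillen \cite[\S8.1]{Q}, it has a resolution
$$0\to\pi^*G_\rho(-\rho)\to\cdots\to\pi^*G_1(-1)\to\pi^*G_0\to M(b)\to0,$$
where $\rho=n-g$ and the $G_i$ are vector bundles on $J$. For $0\le i\le\rho$, no term has higher direct images after twisting by $\cO(i)$. Pushing forward therefore gives an exact sequence
$$0\to G_i\to G_{i-1}\otimes U\to\cdots\to G_0\otimes S^iU\to\pi_*M(b+i)\to0 .$$
The last term has amplitude 0, by the first paragraph and (2.2)(ii). Induction on $i$, using (4.2)(iii), now shows that $\amp G_i\le i$.

Take the $t$th tensor power of the resolution. By (4.2)(i), $M^{\otimes t}\otimes T_L^q$ has a resolution whose $i$th term is of the form $\pi^*G(qd-tb-i)$, with $\amp G\le i$. If $t\le p+1$ and $q\ge1$, then
$$(i+1)+(qd-tb-i)\ge d-(p+1)b+1\ge g,$$
so this term has no $H^{i+1}$ by (4.5). Hence $H^1(M^{\otimes t}\otimes T_L^q)=0$, and (1.2)(i) applies. \fp

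Since $d_p(n)\ge d_0(n)$, combining this with (3.5) gives the order of growth.

\st{5.2}{Corollary} {\it For fixed $g$ and $p$, as $n\to\infty$,
$$\frac g2\log_2n-O(\log\log n)\ \le\ d_p(n)\ \le\ \frac{(p+1)g}{\log_2(p+2)}\log_2n+O(1).$$}
\fp

\section{The equations of the embedding by $N_L$}

We use the notation of (2.3). Throughout this section $\deg L\ge2g+n$, that is, $a\ge g+1$. The first lemma compares the two projections of a product of symmetric products, a device familiar from the study of secant varieties \cite{CKP,ENP}.

\st{6.1}{Lemma} {\it If $\deg B=\deg L$ and $1\le j\le n$, then $H^i(C_n,S^jF\otimes N_B)=0$ for $i\ge j$.}

\pf Let $\Gamma\subset C_j\times C_n$ be the divisor of pairs with a point in common, and consider $(T_L\boxtimes N_B)(-\Gamma)$. It restricts to $T_{L-D}$ on $C_j\times D$, and to $N_{B-D'}$ on $D'\times C_n$. Both $L-D$ and $B-D'$ have degree at least $2g$. So by (2.1)(ii), the two projections give
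$$H^i(C_n,S^jF\otimes N_B)=H^i(C_j,\Lambda^nF'\otimes T_L),$$
where $F'$ is the bundle with fiber $H^0(B-D')$, of rank $n+a-j$. This vanishes if $i>j$ or $j>a$.

In the remaining case $i=j\le a$, the group is Serre dual to $H^0(\Lambda^nF'^*\otimes N_{K-L})$. Restrict to a curve $Z+C$, with $Z$ general of degree $j-1$. There $F'$ becomes $M_{B-Z}$, so the bundle in question becomes
$$\Lambda^{a-j}M_{B-Z}\otimes(K+B-L-2Z).$$
Since $h^0(K+B-L)\le g$ and $Z$ is general,
$$h^0(K+B-L-2Z)\le\max(0,g-j+1)\le a-j .$$
By (1.2)(ii), every section vanishes on $Z+C$. These curves cover a dense subset of $C_j$. \fp

\st{6.2}{Lemma} {\it For $q\ge2$ and $j\geq 1$, we have $H^i(C_n,F^{\otimes j}\otimes N_L^q)=0$ whenever $i\ge\max(1,j-1)$.}

\pf The bundle is $\pi^*G(e)$, with $G=Q^{\otimes j}\otimes\Theta^q$ and $e=qa-j$, and $i+e\ge2a-1\ge g$. We check the other hypothesis of (4.5). If $j=1$, then $\amp G=0$ by (4.3)(ii) and (4.2)(ii).

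Let $j\ge2$ and $0\le l\le g-i$. Then $e-l\ge2a-1-g\ge a$, so $G\otimes S^{e-l}U$ is a summand of
$$(Q\otimes\Theta\otimes S^{a-1}U)\otimes(Q\otimes\Theta)\otimes\Theta^{q-2}\otimes U^{\otimes(e-l-a+1)}\otimes Q^{\otimes(j-2)} .$$
The first factor is the direct image of $F\otimes N_L$ from $C_m$. It has amplitude 0, by the case $j=1$ of (6.1) on $C_m$. The next three factors do not raise the amplitude, by (4.2) and (4.3)(ii). The last raises it by at most $j-2$, by (4.3)(i). The total is less than $i$. \fp

\st{6.3}{Theorem} {\it If $\deg L\ge2g+n$, then $N_L$ is normally generated on $C_n$.}

\pf Apply (1.4) with $k=n$ and $\cG=N_L^q$. The required vanishing is (6.1) for $q=1$, and (6.2) for $q\ge2$. \fp

The embedding so obtained factors through the Grassmannian $\Gr$ of $n$-dimensional quotients of $V$. We find its equations by a regularity argument on $\Gr$, in the spirit of Chipalkatti \cite{Ch}. The one extra unit of degree is spent in passing to $C_{n+1}$.

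\st{6.4}{Theorem} {\it If $\deg L\ge2g+n+1$, then $N_L$ satisfies $\Np1$ on $C_n$.}

\pf Write $N=N_L$. Let $\cI$ be the ideal sheaf of $C_n$ in $\Gr$, and let $\cS$ be the universal subbundle, which restricts to $F$. The Grassmannian is projectively normal, its ideal is generated by quadrics, and $H^0(\cI(1))=0$. So it suffices to show that
$$\Lambda^nV\otimes H^0(\cI(q))\to H^0(\cI(q+1))$$
is onto for $q\ge2$. By (1.4), this follows if $H^j(\Gr,S^j\cS\otimes\cI(q))=0$ for $1\le j\le n$.

By Bott's theorem, $S^j\cS(q)$ has only $H^0$ when $j\le q$, and no cohomology when $q<j\le q+n$. For $j\ge2$, (6.2) gives $H^{j-1}(C_n,S^jF\otimes N^q)=0$, and the vanishing follows. For $j=1$, we need the restriction
$$r_q:H^0(\Gr,\cS(q))\to H^0(C_n,F\otimes N^q)$$
to be onto for $q\ge2$. By (1.4) and (6.2), the map $\Lambda^nV\otimes H^0(F\otimes N^q)\to H^0(F\otimes N^{q+1})$ is onto for these $q$. Hence only $r_2$ need be considered. Since $H^0(\cS(1))=\Lambda^{n+1}V$, it is enough to prove the surjectivity of
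$$\Lambda^nV\otimes\Lambda^{n+1}V\to H^0(C_n,F\otimes N^2). \leqno{\bf(6.5)}$$

Let $E_+$, $F_+$ and $N_+$ be the bundles defined by the same $L$ on $C_{n+1}$. Let $\pr$ and $\sigma$ be the projection and addition maps from $C_n\times C$ to $C_n$ and $C_{n+1}$. By (2.1)(iii), $\pr_*\sigma^*N_+=F\otimes N$. The sections of $F\otimes N$ coming from $H^0(N_+)=\Lambda^{n+1}V$ agree with those coming from $\cS(1)$, since both are given by expanding a determinant along a row.

The surjection $\sigma^*E_+\to\pr^*E$ induces a map $\Lambda^nE_+\to\sigma_*\pr^*N$, compatible with the sections coming from $\Lambda^nV$. It is an isomorphism over the reduced divisors. By (2.1)(iii) and duality for $\sigma$, its target is isomorphic to $N_+\otimes E_+^*$, which is isomorphic to its source. Its determinant is therefore a nonzero constant, and it is an isomorphism everywhere. Thus
$$H^0(C_n,F\otimes N^2)=H^0(C_n\times C,\ \pr^*N\otimes\sigma^*N_+)=H^0(C_{n+1},\Lambda^nE_+\otimes N_+),$$
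and (6.5) becomes the natural map
$$\Lambda^nV\otimes H^0(N_+)\to H^0(\Lambda^nE_+\otimes N_+).$$
Since $\deg L\ge2g+(n+1)$, Lemma 6.1 applies on $C_{n+1}$ and gives $H^j(S^jF_+\otimes N_+)=0$ for $1\le j\le n$. The map is onto by (1.4). \fp

\section{The higher syzygies of $N_L$}

\st{7.1}{Theorem} {\it If $\deg L\ge n+(p+3)g-1$, then $N_L$ satisfies $\Np p$ on $C_n$.}

\pf The hypothesis says that $a\ge(p+2)g$. Let $1\le t\le p+1$ and $q\ge1$. By (1.3), $M_{N_L}$ has a resolution whose $l$th term is a sum of copies of $S^{l+1}F$. So $M_{N_L}^{\otimes t}\otimes N_L^q$ has a resolution whose $l$th term is a summand of a sum of copies of
$$F^{\otimes(t+l)}\otimes N_L^q=\pi^*\big(Q^{\otimes(t+l)}\otimes\Theta^q\big)(qa-t-l).$$
The bundle on $J$ has amplitude at most $l$ by (4.3)(iii), and
$$(l+1)+(qa-t-l)\ge a-p\ge g .$$
By (4.5), the $l$th term has no $H^{l+1}$. Now apply (1.2)(i). \fp

Finally, the conjectured bound cannot be lowered on any curve.

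\st{7.2}{Proposition} {\it For all $n\ge1$ and $p\ge0$, there is a line bundle $L$ of degree $2g+n+p-1$ such that $N_L$ fails $\Np p$.}

\pf Take $L=K+Z+Y$, where $Z$ is effective of degree $n-1$ and $Y$ is reduced of degree $p+2$. On the curve $Z+C$, the bundle $N_L$ restricts to $K+Y$, on whose sections $Y$ imposes only $p+1$ conditions. If $p=0$, this shows that $N_L$ is not very ample.

Suppose $p\ge1$. The hyperplanes in $H^0(L-Z)$ form a linear space $\Pj^{g+p}\subset\Gr$. A divisor $D$ lies in this space exactly when $H^0(L-D)\subset H^0(L-Z)$. As $L-D$ is globally generated, this means that $D\ge Z$. So the linear space meets $C_n$ in the curve $Z+C$, which is embedded in it by $|K+Y|$. The points of $Y$ span a $p$-plane, which meets this nondegenerate curve in a finite set of at least $p+2$ points. By (1.2)(iii), $\Np p$ fails. \fp

\st{7.3}{Corollary} {\it Suppose that $p\le1$ or $g=1$. Then for every $n$, the least degree from which on all the bundles $N_L$ satisfy $\Np p$ is exactly $2g+n+p$.} \fp

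\end{document}
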